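\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}

\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\DeclareMathOperator{\tb}{tb}
\newcommand{\din}{\partial_{\mathrm{in}}}
\newcommand{\dout}{\partial_{\mathrm{out}}}

\begin{document}

\title[A short proof of the fillability criterion]{A short proof of the fillability criterion for small Seifert fibered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matkovi\v{c} proved that a zero-twisting contact structure on a Seifert fibered space $M(-1;r_1,r_2,r_3)$ is fillable exactly when its surgery diagram contains a balanced sublink. We give a short proof, which works for any number of singular fibers. Fillings are constructed by an induction with one lantern relation in each step. They are obstructed by a counting argument, followed by the evaluation of a quadratic form on a single vector.
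\end{abstract}

\maketitle

\section{Introduction}

A tight contact structure on a small Seifert fibered space $M(-1;r_1,r_2,r_3)$ need not be fillable. Ghiggini, Lisca and Stipsicz \cite{GLS} found examples on $M(-1;\frac12,\frac12,\frac1p)$, Plamenevskaya and Van Horn-Morris \cite{PV} determined when there are examples with $r_1,r_2\geq\frac12$, and Lecuona and Lisca \cite{LL} identified the Seifert spaces with no fillable structure at all. For the zero-twisting tight structures, which by Lisca and Stipsicz \cite{LS} all come from one family of surgery diagrams, the question was settled by Matkovi\v{c} \cite{M}. The purpose of this paper is to give a simpler proof of her theorem.

We describe the diagrams for any number $n\geq2$ of singular fibers. Define the {\em value} of a string of integers $a_j\geq2$ by
\[\langle a_1,\dots,a_m\rangle=\frac{1}{a_1-\langle a_2,\dots,a_m\rangle},\qquad \langle\ \rangle=0.\]
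Values lie in $[0,1)$ and increase strictly when the string is extended on the right. A value is at least $\frac12$ exactly when the string begins with $2$. Each $r_i\in\QQ\cap(0,1)$ has a unique expansion $r_i=\langle a_i^1,\dots,a_i^{k_i}\rangle$.

Take $n+2$ Legendrian push-offs of the unknot with $\tb=-1$ in the standard $S^3$, oriented in parallel. Contact surgery on them with coefficients $+1,+1,-\frac1{r_1},\dots,-\frac1{r_n}$ produces $M(-1;r_1,\dots,r_n)$. Following \cite{DGS}, the contact $-\frac1{r_i}$-surgery stands for Legendrian surgery on a sequence of knots $L_i=(v_i^1,\dots,v_i^{k_i})$, called a {\em leg}. The knot $v_i^1$ is the given unknot stabilized $a_i^1-1$ times, and for $j>1$ the knot $v_i^j$ is a push-off of $v_i^{j-1}$ stabilized $a_i^j-2$ more times. Once a sign has been chosen for each stabilization, we call this a {\em Lisca--Stipsicz diagram}. (In \cite{M} a leg is drawn as a chain of unknots, each carrying only its new stabilizations. The two pictures differ by handle slides \cite{DG}.)

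A {\em truncation} of $L_i$ is an initial segment $(v_i^1,\dots,v_i^m)$ with $1\leq m\leq k_i$, and its value is $\langle a_i^1,\dots,a_i^m\rangle$. It is {\em positive} or {\em negative} if all its stabilizations have that sign. A {\em balanced sublink} consists of the two unknots with coefficient $+1$, a positive truncation of one leg and a negative truncation of another, such that the two values add up to $1$.

\begin{thm}\label{thm}
For the contact structure $\xi$ on $M(-1;r_1,\dots,r_n)$ given by a Lisca--Stipsicz diagram, the following are equivalent:
\begin{enumerate}
\item[(i)] the diagram contains a balanced sublink;
\item[(ii)] $\xi$ is Stein fillable;
\item[(iii)] $\xi$ is weakly symplectically fillable.
\end{enumerate}
\end{thm}

The case $n=3$ is \cite[Theorem 1.1]{M}. The diagrams with $n>3$ are among those studied by Cavallo and Matkovi\v{c} \cite{CM}, who point out that they no longer give all zero-twisting tight structures. From the case $n=2$ we recover \cite[Proposition 1.2]{M}.

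\begin{prop}\label{prop:SxS}
A Lisca--Stipsicz diagram with $n=2$ and $r_1+r_2=1$ gives the tight $S^1\times S^2$ if and only if one leg is positive and the other is negative.
\end{prop}

Like \cite{PV} and \cite{M}, we use Wendl's theorem \cite{W} and keep only the homological information in a monodromy factorization. The difference lies in what comes next. The obstruction in \cite{M} starts from an overtwistedness criterion proved by convex surface theory \cite{Mt}. It then analyzes the positive factorizations on a partly capped page, and follows their possible lifts through the remaining holes one level at a time. We need none of these steps. We observe that a positive factorization has one twist too few to serve all the legs separately, and this singles out two legs. One evaluation of a quadratic form then shows that they have oppositely stabilized truncations of total value at least $1$. This scheme, a pigeonhole argument followed by an inequality between continued fractions, is modelled on the lattice embedding arguments of Lecuona and Lisca \cite{LL} and of Issa and McCoy \cite{IM}, although we do not use their results.

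For the construction of fillings, we replace the alternating sequence of daisy relations in \cite{M} by an induction whose step is one lantern relation. The idea of matching lantern relations with blow-downs of continued fractions appears in the work of Bhupal and Ozbagci on lens spaces \cite{BO}; compare also \cite{EMV}. The base case of the induction is the lantern relation used in \cite[Section 2]{CM}.

\subsection*{Overview} Section \ref{Sec2} describes the planar open book of a diagram and the quadratic form of its monodromy. Section \ref{Sec3} constructs positive factorizations. Section \ref{Sec4} gives the obstruction and concludes the proofs.

\section{Planar open books}\label{Sec2}

\subsection{From the surgery diagram to the open book}\label{Ss:book}
We write $\tau_c$ for the positive Dehn twist along a curve $c$. The following construction is standard; see \cite{Sch,LS,PV,M}.

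The standard $S^3$ is supported by the open book whose page is an annulus, with boundary circles $\din,\dout$ and core $N$, and whose monodromy is $\tau_N$. Copies of $N$ on nearby pages are push-offs of the unknot with $\tb=-1$. To stabilize a Legendrian knot lying on a page, one makes a new hole $h$ next to the boundary, adds the boundary twist $\tau_h$ to the monodromy, and slides the knot across $h$ \cite[Lemma 3.3]{Et}. The hole is made next to $\din$ for a positive stabilization and next to $\dout$ for a negative one. Finally, contact $\pm1$-surgery along a curve $c$ on a page inserts $\tau_c^{\mp1}$ into the monodromy \cite[Theorem 2.3]{Et}. In particular, the two $+1$-surgeries turn $\tau_N$ into $\tau_N^{-1}$.

\begin{notation}
A {\em hole} always means a stabilization hole, never $\din$ or $\dout$. A hole $h$ made for one of the new stabilizations of $v_i^j$ {\em belongs to $L_i$} and has {\em level} $j$. Its {\em sign} $\epsilon_h=\pm1$ is that of the stabilization, so positive holes lie inside $N$ and negative holes lie outside.

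A simple closed curve is {\em long} if it separates $\din$ from $\dout$, and {\em short} otherwise. A long curve {\em displaces} the positive holes outside it and the negative holes inside it. A short curve {\em encloses} the holes which it separates from $\din\cup\dout$.
\end{notation}

Thus $\xi$ is supported by an open book $(P,\phi)$ with planar page. The leg $L_i$ has $a_i^1-1\geq1$ holes of level $1$ and $a_i^j-2$ holes of each level $j>1$. The monodromy $\phi$ is the product, in an order which will not matter, of
\begin{itemize}
\item the negative twist $\tau_N^{-1}$, where $N$ is long and displaces no hole;
\item one boundary twist $\tau_h$ for each hole $h$;
\item one positive twist for each knot $v_i^j$, along a long curve $T_i^j$ which displaces exactly the holes of $L_i$ of level at most $j$.
\end{itemize}
We call this the {\em surgery factorization} of $\phi$.

\subsection{Factorizations of a planar monodromy}
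A {\em positive factorization} is an expression as a product of positive Dehn twists.

\begin{thm}\label{thm:W}
Let $\xi$ be supported by an open book $(P,\phi)$ with planar page. If $\phi$ has a positive factorization, then $\xi$ is Stein fillable \cite{LP,Gi}. If $\xi$ is weakly fillable, then it is Stein fillable \cite{NW}, and $\phi$ has a positive factorization \cite{W}.
\end{thm}

The next lemma restates the multiplicities of \cite{PV} as a bilinear form.

\begin{lem}\label{lem:Q}
Let $\phi=\tau_{c_1}^{e_1}\cdots\tau_{c_t}^{e_t}$ on a planar surface $P$. The form
\[Q(x,y)=\sum_{l=1}^t e_l\,(x\cdot c_l)(y\cdot c_l),\qquad x,y\in H_1(P,\partial P;\RR),\]
depends only on $\phi$, and not on the factorization or the orientations of the curves.
\end{lem}

\begin{proof}
The twist $\tau_c^e$ changes an arc $x$ by the absolute class $e\,(x\cdot c)[c]$. Closed curves in a planar surface have algebraic intersection zero, so this leaves the intersection numbers of $x$ with closed curves unchanged. Hence $[\phi(x)-x]=\sum_l e_l(x\cdot c_l)[c_l]$ in $H_1(P)$, and $Q(x,y)=y\cdot[\phi(x)-x]$.
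\end{proof}

\section{Constructing positive factorizations}\label{Sec3}

The second assertion below is arithmetic and known \cite[Lemma 3.2]{LL}. We include it because the same induction proves it.

\begin{prop}\label{prop:construct}
Suppose that $n=2$, that one leg is positive and the other negative, and that $r_1+r_2\geq1$. Then $\phi$ has a positive factorization, and the diagram contains a balanced sublink.
\end{prop}

\begin{proof}
Write $r_1=\langle a_1,\dots,a_{k_1}\rangle$ and $r_2=\langle b_1,\dots,b_{k_2}\rangle$. In the construction of Subsection \ref{Ss:book}, the curves of one leg move only inwards and those of the other only outwards. Therefore
\[T_1^{k_1},\ \dots,\ T_1^1,\ N,\ T_2^1,\ \dots,\ T_2^{k_2}\]
are disjoint concentric circles, in this order, and the numbers of holes between consecutive circles are
\begin{equation}\label{eq:holes}
a_{k_1}-2,\ \dots,\ a_2-2,\ a_1-1,\ b_1-1,\ b_2-2,\ \dots,\ b_{k_2}-2.
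\end{equation}
There are no other holes. All twists in the surgery factorization commute, and this description determines $(P,\phi)$ from the two strings. It is symmetric in the two legs, so we may assume $r_1\geq\frac12$, that is, $a_1=2$. We use induction on the number of holes.

\begin{figure}[ht]
\begin{tikzpicture}
\fill[gray!15] (2.4,0) rectangle (6,2);
\draw[gray] (0,0)--(9.2,0);
\draw[gray] (0,2)--(9.2,2);
\draw[gray,very thick] (0,0)--(0,2);
\draw[gray,very thick] (9.2,0)--(9.2,2);
\foreach \x in {0.8,2.4,7.6,8.4} \draw[thick] (\x,0)--(\x,2);
\draw[thick,dashed] (4.2,0)--(4.2,2);
\draw[thick,dotted] (6,0)--(6,2);
\foreach \x in {1.6,3.5,4.9,6.8} \draw[gray,very thick,fill=white] (\x,1) circle (0.25);
\draw (4.2,1) ellipse (1.35 and 0.55);
\node at (3.5,1) {\small $p$};
\node at (4.9,1) {\small $q$};
\node at (5.35,1.6) {\small $D$};
\node at (2.7,0.3) {\small $\Sigma$};
\node[below] at (0,0) {\small $\din$};
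\node[below] at (0.8,0) {\small $T_1^2$};
\node[below] at (2.4,0) {\small $T_1^1$};
\node[below] at (4.2,0) {\small $N$};
\node[below] at (6,0) {\small $N'$};
\node[below] at (7.6,0) {\small $T_2^1$};
\node[below] at (8.4,0) {\small $T_2^2$};
\node[below] at (9.2,0) {\small $\dout$};
\end{tikzpicture}
\caption{The page for the strings $(2,3)$ and $(3,2)$, with top and bottom identified. A lantern relation in $\Sigma$ reduces it to the page for $(3)$ and $(2,2)$, in which $D$ bounds a hole.}
\label{fig:lantern}
\end{figure}

Let $p$ be the only hole between $T_1^1$ and $N$, and let $q$ be any hole between $N$ and $T_2^1$. Draw a circle $N'$ between $N$ and $T_2^1$ so that $q$ is the only hole between $N$ and $N'$; see Figure \ref{fig:lantern}. Then $T_1^1$, $p$, $q$ and $N'$ bound a four-holed sphere $\Sigma$, in which the lantern relation reads
\[\tau_{T_1^1}\tau_p\tau_q\tau_{N'}=\tau_N\tau_B\tau_D.\]
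Here $B$ and $D$ are curves in $\Sigma$, and $D$ bounds a pair of pants together with $p$ and $q$. Let $\psi$ be the product of the positive twists of the surgery factorization other than $\tau_{T_1^1},\tau_p,\tau_q$. Then
\[\phi=\tau_N^{-1}\tau_{T_1^1}\tau_p\tau_q\,\psi=\tau_B\,\phi',\qquad\text{where }\phi'=\tau_D\tau_{N'}^{-1}\psi.\]

If $b_1=2$, then $N'$ is parallel to $T_2^1$. So $\tau_{N'}^{-1}$ cancels a factor of $\psi$, leaving a positive factorization. The truncations of length one both have value $\frac12$, so they give a balanced sublink.

If $b_1\geq3$, then $r_2<\frac12<r_1$, and so $k_1\geq2$. Remove from $P$ the pair of pants bounded by $D$, $p$ and $q$, and regard $D$ as a hole of the remaining surface $P'$. In $P'$ there are $a_2-1$ holes between $T_1^2$ and $N'$, and $b_1-2$ holes between $N'$ and $T_2^1$. Comparing with \eqref{eq:holes}, we see that $(P',\phi')$ is the open book of the strings
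\[(a_2,\dots,a_{k_1})\quad\text{and}\quad(b_1-1,b_2,\dots,b_{k_2}),\]
with $N'$ in place of $N$. It has one hole fewer than $(P,\phi)$.

Truncations of the new strings, of values $s_1'$ and $s_2'$, give truncations of the old strings, of values $s_1=1/(2-s_1')$ and $s_2=s_2'/(1+s_2')$. The number
\[s_1+s_2-1=\frac{s_1'+s_2'-1}{(2-s_1')(1+s_2')}\]
is a positive multiple of $s_1'+s_2'-1$. Applied to the whole strings, this shows that the new pair satisfies the hypothesis of the proposition. By induction, $\phi'$ has a positive factorization, and there are truncations with $s_1'+s_2'=1$. Hence $\phi=\tau_B\phi'$ has a positive factorization, and $s_1+s_2=1$.
\end{proof}

\section{Constraining positive factorizations}\label{Sec4}

We return to an arbitrary Lisca--Stipsicz diagram.

\begin{prop}\label{prop:obstruct}
If $\phi$ has a positive factorization, then there are a positive truncation of one leg and a negative truncation of another whose values add up to at least $1$.
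\end{prop}

Fix a positive factorization of $\phi$. We first record what the form $Q$ says about its curves (Lemma \ref{lem:sets}), then select the two legs (Lemma \ref{lem:pair}), and finally evaluate $Q$ on a vector whose coordinates are given by Lemma \ref{lem:weights}.

\begin{notation}
Let $E$ be the set of long curves of the positive factorization, where repeated curves count as different elements. For a hole $h$, let $A_h\subseteq E$ consist of the curves which displace $h$. Put $k=k_1+\dots+k_n$. If $h$ belongs to $L_i$ and has level $j$, put $\lambda_h=k_i-j+1$; this is the number of curves of the surgery factorization which displace $h$.
\end{notation}

\begin{lem}\label{lem:sets}
We have $|E|=k-1$ and $|A_h|=\lambda_h$, and each hole is enclosed by exactly one short curve of the positive factorization. Write $g\sim h$ for the equivalence relation of being enclosed by the same short curve.
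\begin{enumerate}
\item[(a)] Let $g$ and $h$ belong to different legs. If $A_g\cap A_h\neq\emptyset$, then $g\sim h$. If $g\sim h$, then $g$ and $h$ have opposite signs.
\item[(b)] Let $g$ and $h$ belong to the same leg, with $\lambda_g\leq\lambda_h$. If $g\not\sim h$, or if $g$ and $h$ have opposite signs, then $A_g\subseteq A_h$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z$ be an arc from $\din$ to $\dout$. Let $x_h$ be an arc from $\din$ to $h$ if $h$ is positive, and from $h$ to $\dout$ if $h$ is negative. For a suitably oriented curve $c$ we have
\begin{equation}\label{eq:int}
\begin{array}{lll}
c\text{ long:} & z\cdot c=1, & x_h\cdot c=1\text{ if $c$ displaces $h$, and $0$ otherwise;}\\[2pt]
c\text{ short:} & z\cdot c=0, & x_h\cdot c=\epsilon_h\text{ if $c$ encloses $h$, and $0$ otherwise.}
\end{array}
\end{equation}
By Lemma \ref{lem:Q}, we may compute $Q$ from either factorization. This gives
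\[|E|=Q(z,z)=k-1,\qquad |A_h|=Q(z,x_h)=\lambda_h.\]
The number of short curves enclosing $h$ is $Q(x_h,x_h)-|A_h|=(\lambda_h+1)-\lambda_h=1$. For $g\neq h$, let $\delta_{gh}$ be $1$ if $g\sim h$ and $0$ otherwise. Then
\[|A_g\cap A_h|+\epsilon_g\epsilon_h\delta_{gh}=Q(x_g,x_h)=
\begin{cases}0&\text{for different legs,}\\ \min(\lambda_g,\lambda_h)&\text{for the same leg.}\end{cases}\]
The first case gives (a). Under the hypotheses of (b) we have $\epsilon_g\epsilon_h\delta_{gh}\leq0$, so $|A_g\cap A_h|\geq\lambda_g=|A_g|$.
\end{proof}

\begin{lem}\label{lem:pair}
The legs can be renumbered so that $L_1$ has a positive hole $h_1$ of level $1$, $L_2$ has a negative hole $h_2$ of level $1$, and at least $k-k_1-k_2$ curves in $E$ displace no hole of $L_1$ or $L_2$.
\end{lem}

\begin{proof}
For each $i$ choose a hole $h_i$ of $L_i$ of level $1$, and let $U_i$ be the union of the sets $A_h$ over all holes $h$ of $L_i$. Then $|U_i|\geq|A_{h_i}|=k_i$. A hole $h$ of $L_i$ with $h\not\sim h_i$ has $A_h\subseteq A_{h_i}$ by Lemma \ref{lem:sets}(b), so $U_i$ is already the union over those holes of $L_i$ which are equivalent to $h_i$. Hence, by Lemma \ref{lem:sets}(a), $U_i$ and $U_j$ are disjoint unless $h_i\sim h_j$.

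Again by Lemma \ref{lem:sets}(a), any two equivalent holes among $h_1,\dots,h_n$ have opposite signs, so no three are equivalent. Thus the legs are divided into singles and pairs, and sets $U_i$ from different groups are disjoint. Since $|U_i|\geq k_i$ while $|E|<k_1+\dots+k_n$, some pair, say $L_1$ and $L_2$, has $|U_1\cup U_2|\leq k_1+k_2-1$. Number it so that $h_1$ is positive and $h_2$ is negative. As $|E|=k-1$, we get $|E\setminus(U_1\cup U_2)|\geq k-k_1-k_2$.
\end{proof}

\begin{lem}\label{lem:weights}
Given a string $(a_1,\dots,a_m)$, possibly empty, put $d_1=a_1-1$ and $d_j=a_j-2$ for $j>1$. There are real numbers $u_1,\dots,u_m$ such that
\[\sum_{j=1}^m\big(d_ju_j^2+y_j^2\big)=\langle a_1,\dots,a_m\rangle,\qquad\text{where }y_j=1-d_1u_1-\dots-d_ju_j.\]
\end{lem}

\begin{proof}
Put $u_0=y_0=1$ and $u_j=u_{j-1}\langle a_j,\dots,a_m\rangle$ for $1\leq j\leq m+1$, so that $u_{m+1}=0$. For $1\leq j\leq m$ we have $u_{j-1}+u_{j+1}=a_ju_j$, and hence $y_j=u_j-u_{j+1}$ by induction starting from $j=1$. Therefore
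\[d_ju_j^2+y_j^2=(y_{j-1}-y_j)u_j+y_j(u_j-u_{j+1})=y_{j-1}u_j-y_ju_{j+1},\]
and the sum telescopes to $y_0u_1=\langle a_1,\dots,a_m\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:obstruct}]
Number the legs as in Lemma \ref{lem:pair}. For $i=1,2$, let $m_i\in\{0,\dots,k_i\}$ be the largest number such that all holes of $L_i$ of level at most $m_i$ have the sign of $h_i$. Let $H_i$ be the set of these holes, and put $s_i=\langle a_i^1,\dots,a_i^{m_i}\rangle$. It suffices to show that $s_1+s_2\geq1$; since values are less than $1$, this also forces $m_1,m_2\geq1$.

Give each hole $h\in H_i$ of level $j$ the weight $w_h=u_j$, where $u_j$ comes from Lemma \ref{lem:weights} applied to $(a_i^1,\dots,a_i^{m_i})$. With the arcs of \eqref{eq:int}, set
\[x=z-\sum_{h\in H_1\cup H_2}w_hx_h,\qquad \sigma_i=1-\sum_{h\in H_i}w_h.\]

We first compute $Q(x,x)$ from the surgery factorization. The curve $N$ contributes $-1$. For $i=1,2$, the boundary twists of the holes in $H_i$ and the curves $T_i^j$ with $j\leq m_i$ together contribute the sum in Lemma \ref{lem:weights}, which is $s_i$, while each $T_i^j$ with $j>m_i$ contributes $\sigma_i^2$. Each curve $T_i^j$ with $i>2$ contributes $1$, and the other boundary twists contribute nothing. So
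\begin{equation}\label{eq:value}
Q(x,x)=(s_1+s_2-1)+(k_1-m_1)\sigma_1^2+(k_2-m_2)\sigma_2^2+(k-k_1-k_2).
\end{equation}

Now we find the last three terms in the positive factorization. Let $C_0\subseteq E$ consist of the curves which displace no hole of $L_1$ or $L_2$. They satisfy $x\cdot c=1$, and $|C_0|\geq k-k_1-k_2$. For $i=1,2$, put $C_i=\emptyset$ if $m_i=k_i$. Otherwise $L_i$ has a hole $g_i$ of level $m_i+1$ whose sign is opposite to that of $h_i$, and we put $C_i=A_{g_i}$. In both cases $|C_i|=k_i-m_i$.

The hole $g_1$, if it exists, is negative. So a curve in $C_1$ displaces all of the positive holes in $H_1\cup\{h_1\}$, by Lemma \ref{lem:sets}(b), and none of the negative holes in $H_2\cup\{h_2\}$, by Lemma \ref{lem:sets}(a). The same holds with the two legs and the two signs exchanged. It follows that $x\cdot c=\sigma_i$ for $c\in C_i$. Looking at $h_1$ and $h_2$, we also see that $C_0$, $C_1$ and $C_2$ are pairwise disjoint. Every other curve of the positive factorization contributes a square to $Q(x,x)$, so
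\[Q(x,x)\geq(k_1-m_1)\sigma_1^2+(k_2-m_2)\sigma_2^2+(k-k_1-k_2).\]
Comparison with \eqref{eq:value} gives $s_1+s_2\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
A balanced sublink is itself a Lisca--Stipsicz diagram with two legs. By Proposition \ref{prop:construct} and Theorem \ref{thm:W}, surgery on it gives a Stein fillable manifold. The rest of the diagram prescribes Legendrian surgeries, which preserve Stein fillability \cite{El}. So (i) implies (ii), and clearly (ii) implies (iii).

If (iii) holds, then $\phi$ has a positive factorization by Theorem \ref{thm:W}. The two truncations provided by Proposition \ref{prop:obstruct}, together with the two unknots with coefficient $+1$, form a diagram to which Proposition \ref{prop:construct} applies. This diagram contains a balanced sublink, and (i) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:SxS}]
The manifold $M(-1;r_1,1-r_1)$ is a union of two solid tori and has infinite first homology, so it is $S^1\times S^2$. Fillable structures are tight, and the unique tight structure on $S^1\times S^2$ is Stein fillable; see \cite{El92}. By Theorem \ref{thm}, the diagram therefore gives the tight structure exactly when it contains a balanced sublink. A proper truncation has smaller value than its leg, so such a sublink must be the whole diagram.
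\end{proof}

\end{document}
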